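\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\newcommand{\p}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\k}{\mathbf{k}}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\B}[1]{\Bir(\p^2)_{#1}}
\newcommand{\cB}[1]{\overline{\Bir(\p^2)_{#1}}}

\title[Plane Cremona transformations of bounded degree]{On the components of the set of plane Cremona transformations of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the irreducible components of the set of plane Cremona transformations of degree at most $n$, for every $n$, and find the optimal bound on the increase of degree needed to deform a map. We also show that if all maps of degree $d$ are limits of maps of degree $n$, then $d$ is within $O(\sqrt n)$ of some $n/j$, with $j$ an integer.
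\end{abstract}
\maketitle

\section{Introduction}
We work over an algebraically closed field $\k$ of characteristic zero, and give the Cremona group $\Bir(\p^2)$ its Zariski topology \cite{Se,BF}. The maps of degree at most $n$ form a closed subset $\B{\le n}$. The maps of degree exactly $d$ form a variety $\B d$, which has one irreducible component $\B\Lambda$ for each proper homaloidal type $\Lambda=(d;m_1,\dots,m_r)$ \cite{BCM}.

Blanc and Calabri proved that $\cB n=\B{\le n}$ exactly when $n\le 8$ or $n\in\{10,12\}$ \cite[Theorem 1]{BC}. For every other $n$, the set $\B{\le n}$ therefore has components whose general element has degree less than $n$. Our first result lists all the components.

Consider the $(-1)$-curves on the blow-up of the plane at very general points $p_1,\dots,p_s$, where $s\ge r$ is arbitrary. If such a curve has degree $c$ and multiplicity $c_i$ at $p_i$, form the product $c\,(dc-\sum_{i\le r}m_ic_i)$. The \emph{gap} $g(\Lambda)$ is the least positive value of this product. A line through two additional points gives $g(\Lambda)\le d$, so finding the gap is a finite computation.

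\begin{theorem}\label{Thm1}
Let $\Lambda$ be a proper homaloidal type of degree $d$. The smallest integer $n>d$ such that $\B\Lambda\subset\cB n$ is $d+g(\Lambda)$.

For every $n\geq 1$, the irreducible components of $\B{\le n}$ are the closures of the sets $\B\Lambda$ such that
$$\deg\Lambda\le n<\deg\Lambda+g(\Lambda).$$
\end{theorem}

The criterion for $n=d+1$ is due to Blanc and Calabri \cite[\S5]{BC}. They also showed that a map of degree $d$ always lies in $\cB{d+k}$ for some $k$ with $1\le k\le\max\{1,d/3\}$, and gave examples that need $k>\sqrt{d-1}/6$ \cite[Theorem 2 and \S6]{BC}. We close the interval between these two estimates.

\begin{theorem}\label{Thm2}
Every map of degree $d$ belongs to $\cB{d+k}$ for some $k$ with
$$1\le k\le\frac{d+2-\sqrt{d-1}}{3}.$$
The bound is attained whenever $d=u^2+1$ with $u\equiv4\pmod 6$ and $u\ge34$: some map of degree $d$ admits no smaller $k$. For every $d$, some map of degree $d$ admits no $k<d/3-2\sqrt d$.
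\end{theorem}

In particular, the least degree of the general element of a component of $\B{\le n}$ is $3n/4+O(\sqrt n)$.

One can also extend the theorem of Blanc and Calabri by asking which of the whole sets $\B d$ lie in $\cB n$. The answer involves divisibility.

\begin{theorem}\label{Thm3}
There is an absolute constant $c$ such that the following hold for all integers $1\le d\le n$.
\begin{enumerate}[$(1)$]
\item If $d$ divides $n$, or if $n\ge4d^2$, then $\B d\subset\cB n$.
\item If $\B d\subset\cB n$, then $|d-n/j|\le c\sqrt n$ for some integer $j\ge1$.
\item If $d\ge c$, the smallest $n>d$ such that $\B d\subset\cB n$ is $2d$.
\end{enumerate}
\end{theorem}

Thus $\cB n$ contains $\B d$ for only $O(n^{3/4})$ values of $d$. The largest $\delta$ with $\B{\le\delta}\subset\cB n$ lies between $\lfloor\sqrt n/2\rfloor$ and $O(n^{3/4})$. We do not determine its exact order of growth, and we have not computed $c$.

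The degenerations of Proposition~\ref{Prop:Exist} generalise those built from lines and conics in \cite[\S4]{BC}, and the use of Halphen maps as obstructions comes from \cite[\S6]{BC}. The restrictions in that paper are obtained from Jacobians. We use instead the limit of the graphs and, for Theorem~\ref{Thm3}, the limit of a $2$-form. Among later works, \cite{CCMMM} estimates the number of components of $\B d$, and \cite{BFlength} proves that the length of a Cremona map is lower semicontinuous. The latter result suggested the first step in the proof of Proposition~\ref{Prop:Rigid}.

\section{Homaloidal types and exceptional classes}
\subsection{Families}\label{Sub:Fam}
A map $\varphi$ lies in $\cB n$ if and only if it is represented by a triple of forms of degree $n$ which is a limit of triples defining birational maps of degree exactly $n$ (see \cite[\S2]{BF} and \cite[\S3]{BC}). Our statements thus concern inclusions between subvarieties of spaces of triples. These are unaffected by extension of $\k$, so \emph{we assume that $\k$ is uncountable}.

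If $\varphi\in\cB n$, there is a smooth pointed curve $(T,0)$ and a family of triples of degree $n$ over $T$, whose generic member $\Phi$ is birational of degree $n$ and whose member at $0$ represents $\varphi$. We choose $T$ to pass through a very general point of a component of $\B n$. We write $R=\mathcal O_{T,0}$, with uniformiser $t$ and fraction field $K$, and freely replace $T$ by finite covers.

We shall use the classical formula
\begin{equation}\label{Eq:Comp}
\deg(\chi\psi^{-1})=\deg\chi\deg\psi-\sum_p m_p(\chi)m_p(\psi),
\end{equation}
where the sum runs over all proper and infinitely near points.

\subsection{The Weyl group}
Let $V=\bigoplus_{i\ge0}\Z e_i$, with orthogonal basis satisfying $e_0^2=1$ and $e_i^2=-1$ for $i\geq1$. Let $W$ be generated by the transpositions of the $e_i$, $i\ge1$, and by the reflection $\sigma_0$ in $e_0-e_1-e_2-e_3$. We write $V_s$ and $W_s$ when only the indices $i\le s$ are used.

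A type $\Lambda=(d;m_1,\dots,m_r)$ is proper if and only if $M=de_0-\sum m_ie_i$ belongs to $We_0$ \cite[\S2]{BC}. In this case $0\le m_i<d$ and
\begin{equation}\label{Eq:Noether}
\sum m_i=3(d-1),\qquad\sum m_i^2=d^2-1.
\end{equation}
The elements of $We_1$ are the \emph{exceptional classes}. With $L=e_0$, the gap is
$$g(\Lambda)=\min\{(L\cdot C)(M\cdot C)\mid C\in We_1,\ L\cdot C>0,\ M\cdot C>0\}.$$

Let $X_s$ be the blow-up of $s\ge3$ very general points, so that $\Pic X_s=V_s$. The following facts are classical \cite{Nag,DO}. The $(-1)$-curves of $X_s$ correspond to the elements of $W_se_1$. For $w\in W_s$, the net $|we_0|$ defines a birational morphism to $\p^2$, which contracts the disjoint curves $we_1,\dots,we_s$ onto points that are again very general. We call $(we_i)$ a \emph{plane basis}. The maps of type $\Lambda$ with very general base-points are dense in $\B\Lambda$ \cite{BCM}.

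If $P$ is nef on $X_s$, choose a plane basis minimising $P\cdot e_0$, and reorder it. Then $P$ is in \emph{standard form}:
$$P=be_0-\sum b_ie_i,\qquad b_1\ge\dots\ge b_s\ge0,\qquad b\ge b_1+b_2+b_3.$$

The next lemma and its proof are taken from the proof of \cite[Proposition 2.4]{dF}.

\begin{lemma}\label{Lem:Rat}
Every irreducible rational curve $\Gamma\subset X_s$ satisfies $-K_{X_s}\cdot\Gamma>0$. Hence $\Gamma$ is either nef or a $(-1)$-curve.
\end{lemma}
\begin{proof}
Specialise the points to points of a smooth cubic $Z$, chosen so that restriction from the Picard group of the blow-up to $\Pic Z$ is injective. Then $\Gamma$ specialises to a sum of rational curves. None of these is $Z$ or is disjoint from $Z$, so $-K_{X_s}\cdot\Gamma>0$. The last assertion follows by adjunction.
\end{proof}

\begin{lemma}\label{Lem:Nef}
Let $L,M\in V_s$ be as above, with $s\ge9$. If $P$ is nef on $X_s$ and $-K_{X_s}\cdot P>0$, then $(L\cdot P)(M\cdot P)\ge g(\Lambda)$.
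\end{lemma}
\begin{proof}
We work in a plane basis in which $P$ is in standard form. Put $\omega_0=e_0$, $\omega_1=e_0-e_1$, $\omega_2=2e_0-e_1-e_2$, and $\omega_j=3e_0-e_1-\dots-e_j$ for $j\ge3$. Then $P=\sum c_j\omega_j$, where $c_0=b-b_1-b_2-b_3$ and $c_j=b_j-b_{j+1}$ for $j\geq1$ are non-negative integers.

In this basis $L$ and $M$ are still proper types, so by \eqref{Eq:Noether} they meet every $\omega_j$ positively. Since $-K_{X_s}\cdot\omega_j=9-j$ for $j\ge3$, we have $c_j\ge1$ for some $j\le8$.

If $j\le2$, then $N\cdot P\ge N\cdot\omega_1$ for $N=L,M$. The exceptional class $\omega_1-e_{s+1}$ gives the result.

If $3\le j\le8$, then $N\cdot P\ge N\cdot\omega_8$ for $N=L,M$. For each of the $240$ roots $\rho\in\omega_8^\perp\cap V_8$, the class $\omega_8+\rho$ is exceptional. The exceptional classes orthogonal to a given $N\in We_0$ are pairwise orthogonal, so at most $8$ of them lie in $V_8$. After excluding at most $32$ roots, we find $\rho$ such that the four numbers $L\cdot(\omega_8\pm\rho)$ and $M\cdot(\omega_8\pm\rho)$ are positive. Multiplying them gives
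$$g(\Lambda)^2\le\big((L\cdot\omega_8)^2-(L\cdot\rho)^2\big)\big((M\cdot\omega_8)^2-(M\cdot\rho)^2\big)\le(L\cdot P)^2(M\cdot P)^2.\qedhere$$
\end{proof}

\section{Existence of degenerations}
\subsection{Degeneration associated to an exceptional class}
\begin{proposition}\label{Prop:Exist}
For each exceptional class $C$, we have $\B\Lambda\subset\cB n$ with $n=d+(L\cdot C)(M\cdot C)$.
\end{proposition}
\begin{proof}
It suffices to treat a map $\varphi$ with very general base-points. Blow up these points and enough further ones to obtain a surface $X_s$ with a plane basis in which $C=e_1$. Let $q_1,\dots,q_s\in\p^2$ be the images of the exceptional curves of this basis.

In the new basis, write $L=(x;a_1,\dots,a_s)$ and $M=(y;b_1,\dots,b_s)$. Then $\varphi=\chi\psi^{-1}$, where $\psi$ and $\chi$ have these types at the points $q_i$. Moreover $d=xy-\sum a_ib_i$, $a_1=L\cdot C$ and $b_1=M\cdot C$.

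For $q$ in a neighbourhood of $q_1$, the curves of degree $y$ with multiplicities $b_i$ at $q,q_2,\dots,q_s$ form a homaloidal net. A local choice of basis gives a family of maps $\chi_q$ with $\chi_{q_1}=\chi$. By \eqref{Eq:Comp}, the map $\chi_q\psi^{-1}$ has degree $d+a_1b_1$ for general $q$.
\end{proof}

\subsection{Degeneration associated to one point}
\begin{lemma}\label{Lem:Euclid}
For all integers $x>e\ge0$, there is a proper homaloidal type of degree $x$ with a multiplicity equal to $e$ (zero multiplicities being allowed).
\end{lemma}
\begin{proof}
For $e=0$, take the de Jonqui\`eres type. Otherwise put $x'=\max\{e,x-e\}<x$ and $e'=2x'-x$, so that $0\le e'<x'$. By induction there is a type of degree $x'$ with a multiplicity $e'$. Apply a quadratic transformation centred at this point and two new ones. The result has degree $x$ and contains the multiplicities $x'$ and $x-x'$, one of which is $e$.
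\end{proof}

\begin{proposition}\label{Prop:Large}
If $d$ divides $n$, or if $n\ge4d^2$, then $\B d\subset\cB n$.
\end{proposition}
\begin{proof}
Let $\chi$ be any map, with multiplicity $m\ge0$ at a point $q\in\p^2$, and let $x>e\ge0$. By Lemma~\ref{Lem:Euclid}, there is a map $\psi$ of degree $x$, with only proper base-points and with multiplicity $e$ at $q$. Choose an affine chart with general origin, whose line at infinity contains $q$ and no other base-point of $\psi$. After composing $\psi$ on the left with an automorphism, we may assume that it fixes the origin with derivative the identity.

As in \cite{Bl}, the maps $\psi_t(z)=t^{-1}\psi(tz)$ form a family with $\psi_0=\mathrm{id}$. The point $q$ stays fixed, and every other base-point moves along a line through the origin. Applying \eqref{Eq:Comp} to $\chi\psi_t^{-1}$ gives
\begin{equation}\label{Eq:One}
\chi\in\cB{x\deg\chi-em}.
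\end{equation}
Taking $e=0$ settles the case $d\mid n$.

Now let $\deg\varphi=d$ and $n\ge4d^2$. The construction with $\chi=\varphi^{-1}$, $x=2$ and $e=0$ shows that $\varphi$ is a limit of maps $\psi_t\varphi$ of degree $2d$. For general $t$, the map $\varphi^{-1}$ is a local isomorphism at the base-points of $\psi_t$, so $\psi_t\varphi$ has a proper simple base-point. Apply \eqref{Eq:One} to these maps, with $m=1$, $x=\lceil n/2d\rceil\ge2d$ and $e=2dx-n<2d$.
\end{proof}

\section{Restrictions on degenerations}
\subsection{The limit of the graphs}
For a curve $A\subset\p^2$, we write $\varphi(A)$ for the closure of the image of its generic point. This is a curve or a point.

\begin{lemma}\label{Lem:Graph}
Let $\varphi\in\B d\cap\cB n$ with $n>d$. There are irreducible rational curves $A,B\subset\p^2$ with $\deg A\deg B\le n-d$ such that one of the following holds:
\begin{enumerate}[$(a)$]
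\item $\varphi(A)=B$;
\item $\varphi$ contracts $A$ onto a point of $B$, and $\varphi^{-1}$ contracts $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $\Phi$ as in \S\ref{Sub:Fam}, and let $\mathcal G\subset\p^2\times\p^2\times T$ be the closure of its graph. It is flat over $T$, so the cycle $\mathcal G_0$ has multidegree $(1,n,1)$. This cycle contains the graph of $\varphi$, of multidegree $(1,d,1)$. No other component can then dominate either factor, and so
$$\mathcal G_0=\operatorname{graph}(\varphi)+\sum_i n_i\,(A_i\times B_i),\qquad n-d=\sum_i n_i\deg A_i\deg B_i,$$
where $A_i,B_i$ are irreducible curves and $n_i\ge1$.

The local ring of $\p^2\times T$ at the generic point of $A_i\times\{0\}$ is regular of dimension two. There the indeterminacy is resolved by successive blow-ups of closed points. Hence the fibre of $\mathcal G$ over $(p,0)$, for general $p\in A_i$, is the image of a tree of rational curves.

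This fibre is the union of $\varphi(p)$ and of the curves $B_j$ with $A_j=A_i$. These $B_j$ are therefore rational, and by connectedness one of them contains $\varphi(A_i)$. The same holds with the two factors exchanged.

If some $A_i$ is not contracted by $\varphi$, or some $B_i$ is not contracted by $\varphi^{-1}$, we obtain $(a)$. Otherwise we obtain $(b)$.
\end{proof}

\subsection{The irreducible components}
\begin{proof}[Proof of Theorem~$\ref{Thm1}$]
Proposition~\ref{Prop:Exist} gives the inclusion for $n=d+g(\Lambda)$.

Conversely, let $\varphi$ have type $\Lambda$ and very general base-points, and suppose that $\varphi\in\cB n$ with $n>d$. Resolve $\varphi$ on a surface $X_s$ with $s\ge9$. The two morphisms $X_s\to\p^2$, given by $L$ and $M$, are blow-ups of distinct points. Let $A,B$ be as in Lemma~\ref{Lem:Graph}.

In case $(a)$, the strict transform $\Gamma$ of $A$ satisfies $L\cdot\Gamma=\deg A$ and $M\cdot\Gamma=\deg B$. By Lemmas~\ref{Lem:Rat} and~\ref{Lem:Nef} and the definition of the gap, $\deg A\deg B\ge g(\Lambda)$.

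In case $(b)$, the strict transforms of $A$ and $B$ are distinct $(-1)$-curves $C$ and $E$, with $M\cdot C=L\cdot E=0$. The curve $C$ is the whole fibre over the point $\varphi(A)\in B$, so $C\cdot E\ge1$. Thus $P=C+E$ is nef and $-K_{X_s}\cdot P=2$. Since $L\cdot P=\deg A$ and $M\cdot P=\deg B$, Lemma~\ref{Lem:Nef} again gives $\deg A\deg B\ge g(\Lambda)$.

In both cases $n\ge d+g(\Lambda)$, which proves the first assertion.

The set $\B{\le n}$ is the finite union of the irreducible closed sets $\cB\Lambda$ with $\deg\Lambda\le n$. One of them can be contained in another only if the second type has strictly larger degree. By the first assertion, $\cB\Lambda$ is maximal among them exactly when $n<\deg\Lambda+g(\Lambda)$.
\end{proof}

\section{An upper bound for the gap}
In this section $m_1\ge m_2\ge\cdots$, and we put
$$u=\sqrt{d-1},\qquad\gamma(d)=\frac{d+2-\sqrt{d-1}}3=\frac{u^2-u+3}3.$$
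We have $\gamma(1)=\gamma(2)=1$, and $\gamma$ increases for $d\ge2$. Also
\begin{equation}\label{Eq:gamma}
\gamma(d)\ge d/4,\qquad\gamma(d)\ge(3d-9)/10,
\end{equation}
since these inequalities amount to $u^2-4u+9\ge0$ and $u^2-10u+48\ge0$.

\begin{lemma}\label{Lem:Two}
If $d\ge2$, then $d-m_1-m_2\le\gamma(d)$.
\end{lemma}
\begin{proof}
Put $c=u^2/3$, $v_i=m_i-c$ and $\sigma=v_1+v_2$. We must show that $\sigma\ge u/3$. The equalities \eqref{Eq:Noether} read $\sum m_i=9c$ and $\sum m_i^2=9c^2+2u^2$.

Suppose first that $v_1+8v_2\ge0$, that is, $m_1+8m_2\ge9c$. Among $m_3,m_4,\dots$, move units from smaller entries to larger ones, without exceeding $m_2$. We reach a non-increasing sequence of nine non-negative terms, starting with $m_1,m_2$, with the same sum and with no smaller sum of squares. Subtracting $c$ from each term gives $v\in\R^9$ with sum zero and $\|v\|^2\ge2u^2$.

This vector is a non-negative combination of the vectors $\varpi_j$, $1\le j\le8$, which have $j$ entries $9-j$ followed by $9-j$ entries $-j$. The first two entries of each $\varpi_j$ add up to at least $\|\varpi_j\|/\sqrt{18}$. By the triangle inequality, $\sigma\ge\|v\|/\sqrt{18}\ge u/3$.

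Suppose now that $v_1+8v_2<0$. Noether's inequality $m_1+m_2+m_3>d$ gives $v_1+2v_2>0$, so $0<-v_2<\sigma$. From $\sum m_i^2\le m_1^2+m_2(9c-m_1)$ we obtain
$$2u^2\le c(v_1+8v_2)+v_1(v_1-v_2)\le6\sigma^2.\qedhere$$
\end{proof}

\begin{proposition}\label{Prop:Upper}
Every proper type $\Lambda$ of degree $d$ satisfies $g(\Lambda)\le\gamma(d)$.
\end{proposition}
\begin{proof}
Write $g=g(\Lambda)$. By Theorem~\ref{Thm1} and \cite[Theorem 1]{BC}, we have $g=1$ for $d\le7$ and $g\le2$ for $d\le11$. We assume $d\ge8$ and argue by induction.

If $m_1+m_2<d$, use the class $e_0-e_1-e_2$ and Lemma~\ref{Lem:Two}. So let $m_2=d-m_1=e\le d/2$. The line through $p_1$ and a new point gives $g\le e$. By \eqref{Eq:gamma}, we may assume $e>d/4$.

Let $l\ge2$ be the last index with $m_l=e$, and put $S=2d-le$. From \eqref{Eq:Noether},
$$\sum_{i>l}m_i=S+2e-3,\qquad\sum_{i>l}m_i^2=eS-1.$$
Thus $S>0$, so $l\le7$, and $m_{l+1}\ge1$. Moreover $\sum_{i>l}m_i(e-m_i)=(2e-1)(e-1)$. The class $e_0-e_1-e_{l+1}$ therefore gives
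\begin{equation}\label{Eq:Next}
g\le e-m_{l+1}\le\min\Big\{e-1,\ \frac{(2e-1)(e-1)}{S+2e-3}\Big\}.
\end{equation}
We distinguish four cases. In the first three, we conclude by \eqref{Eq:gamma}.

$(a)$ \emph{$l=2$.} Then $S\ge2e$, and \eqref{Eq:Next} gives $g\le e/2\le d/4$.

$(b)$ \emph{$l\ge3$ and $S<e$.} If $l=2j+1$, the exceptional class $je_0-(j-1)e_1-e_2-\dots-e_l$ meets $M$ in $(S-e)/2<0$, which is impossible. If $l=4$, the class $e_0-e_2-e_3$ gives $g\le S/2<d/4$. If $l=6$, take a cubic which is double at $p_1$ and passes through $p_2,\dots,p_6$ and a new point. It meets $M$ in $d-3e=S/2>0$, so $g\le3(d-3e)$. Together with $g\le e-1$, this gives $10g\le3d-9$.

$(c)$ \emph{$l\ge3$, $S\ge e$ and $d>2e$.} Here \eqref{Eq:Next} gives $3g\le2e-1$, and $e_0-e_2-e_3$ gives $g\le d-2e$. Hence $4g<d$.

$(d)$ \emph{$l\ge3$, $S\ge e$ and $d=2e$.} Then $l=3$, and $\sigma_0M$ is the proper type $\Lambda'=(e;0,0,0,m_4,\dots)$. Choose a class $C'$ computing $g(\Lambda')$ and not involving $e_1,e_2,e_3$. The class $\sigma_0C'$ shows that $g\le2g(\Lambda')$.

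For $e\ge14$ we have $2\sqrt{e-1}\ge2+\sqrt{2e-1}$, that is, $2\gamma(e)\le\gamma(2e)$, and the induction applies. For $4\le e\le7$ we get $g\le2\le\gamma(8)$. For $8\le e\le11$ we get $g\le4\le\gamma(16)$. For $e=12,13$ we get $g\le2\lfloor\gamma(13)\rfloor=6\le\gamma(24)$.
\end{proof}

\section{Halphen maps}
\subsection{Preliminaries on the blow-up of nine points}\label{Sub:Nine}
Let $X=X_9$, let $Z\subset X$ be its smooth anticanonical curve, and let $f$ be the class of $Z$. Restriction $\Pic X\to\Pic Z$ is injective. So every irreducible curve $\Gamma\ne Z$ has $f\cdot\Gamma\ge1$ and, by adjunction, $\Gamma^2\ge-1$. In particular, the effective divisors orthogonal to $f$ are the multiples of $Z$.

The lattice $f^\perp/\Z f$, with the form $\langle x,y\rangle=-x\cdot y$, is $E_8$. The set $\{x\in V_9\otimes\R\mid f\cdot x=1\}/\R f$ is a Euclidean affine space over $E_8\otimes\R$. The group $W_9$ acts faithfully on it as the affine Weyl group, which contains all translations by $E_8$.

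If $f\cdot P=\alpha>0$, let $[P]$ be the point defined by $P/\alpha$. If also $f\cdot Q=\beta>0$, expanding $(P/\alpha-Q/\beta)^2$ gives
\begin{equation}\label{Eq:Dist}
P\cdot Q=\frac{\alpha\beta}2\,\big\|[P]-[Q]\big\|^2+\frac\beta{2\alpha}P^2+\frac\alpha{2\beta}Q^2.
\end{equation}

We use two families of maps, indexed by $a=f\cdot L\in\{3,4\}$.
\begin{itemize}
\item For $a=3$, let $L=e_0$ and $M\in W_9L$. These classes define birational morphisms $\eta_1,\eta_2\colon X\to\p^2$.
\item For $a=4$, let $L=2e_0-e_1-e_2$ and $M\in W_9L$. These classes define birational morphisms onto smooth quadrics. Project each quadric from the image of a general point of $X$, to get $\eta_1,\eta_2\colon X\dashrightarrow\p^2$. We may use the same point twice or two independent points.
\end{itemize}
We call $\varphi=\eta_2\eta_1^{-1}$ a \emph{Halphen map of level $a$}. Its degree $d$ is $L\cdot M$, except that it is $L\cdot M-1$ when the same point is used twice. By \eqref{Eq:Dist},
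$$L\cdot M=L^2+\tfrac12\|M-L\|^2,\qquad \big\|[L]-[M]\big\|=\tfrac1a\|M-L\|.$$

We recall some facts on $E_8$ \cite[Chapter 4, \S8]{CS}. Its covering radius is $1$. It has $240\sum_{j\mid N}j^3$ vectors with $\|x\|^2=2N$. The group $W(E_8)$ is transitive on the primitive vectors with $\|x\|^2$ equal to any one of $2,4,6,8$.

\begin{lemma}\label{Lem:Degrees}
For $a=3$, every vector of $E_8$ is $W(E_8)$-conjugate to some $M-L$. In particular there are Halphen maps of level $3$ of every degree. There are Halphen maps of level $4$ of every sufficiently large degree.
\end{lemma}
\begin{proof}
Because of the translations, the vectors $M-L$ form a union of cosets of $aE_8$.

Let $a=3$. Every coset of $3E_8$ has a representative with $\|x\|^2\le8$. Twice a root is congruent to the opposite root, so we can take this representative to be zero or primitive. The de Jonqui\`eres types of degrees $1,\dots,5$ give $\|M-L\|^2=0,2,4,6,8$. The last of these vectors is primitive, as its product with $e_1-e_2$ is odd. The first assertion follows.

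Let $a=4$. The classes $M=2e_0-e_1-e_3$ and $M=3e_0-e_1-2e_3-e_4-e_5$ give vectors $x_0=M-L$ with $\|x_0\|^2=2$ and $6$. Each lies in a root sublattice $A_2$, whose orthogonal complement $E_6$ contains four pairwise orthogonal roots $\rho_i$. For $v\in A_2$ and $s_i\in\Z$,
$$\tfrac12\Big\|x_0+4v+4\sum s_i\rho_i\Big\|^2=\tfrac12\|x_0\|^2+4\langle x_0,v\rangle+8\|v\|^2+16\sum s_i^2.$$
Here $\|v\|^2$ is even, and $\langle x_0,v\rangle$ takes every value modulo $4$. By the four squares theorem, $L\cdot M$ takes every large odd value. Using the same point twice gives the even degrees.
\end{proof}

For a curve $\Gamma\subset X$, let $\deg_i\Gamma$ be the degree of its image under $\eta_i$, taken to be zero if it is contracted.

\begin{lemma}\label{Lem:Far}
Let $\Gamma\ne Z$ be an irreducible curve on $X$.
\begin{enumerate}[$(1)$]
\item If $a=3$, then $\sqrt{L\cdot\Gamma+4/3}+\sqrt{M\cdot\Gamma+4/3}\ge\sqrt{(d-1)/3}$.
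\item If $a\in\{3,4\}$ and $d$ is large, then $\deg_1\Gamma+\deg_2\Gamma\ge d/20$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{Eq:Dist}, we have $L\cdot\Gamma\ge\frac a2\|[L]-[\Gamma]\|^2+\frac{L^2}{2a}-\frac a2$, and likewise for $M$. The triangle inequality gives (1), and also $L\cdot\Gamma+M\cdot\Gamma\ge d/(2a)-4$.

For $a=3$ we have $\deg_1\Gamma=L\cdot\Gamma$. For $a=4$ we have $2\deg_1\Gamma\ge L\cdot\Gamma-1$. Indeed, an irreducible curve of bidegree $(i,j)$ on a quadric has multiplicity at most $\min\{i,j\}$ at each point, unless it is a line. The same holds for $M$, and (2) follows.
\end{proof}

\subsection{Maps with a large gap}
\begin{proof}[Proof of Theorem~$\ref{Thm2}$]
Every map of degree $d$ lies in some $\B\Lambda$. The upper bound therefore follows from Theorem~\ref{Thm1} and Proposition~\ref{Prop:Upper}. For the other assertions, it suffices by Theorem~\ref{Thm1} to bound $g(\Lambda)$ from below for suitable types.

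Let $M\in W_9e_0$ have degree $d=u^2+1$. Let $C$ be an exceptional class with $i=L\cdot C>0$ and $j=M\cdot C>0$. The corresponding $(-1)$-curve maps onto a rational curve of $X$, to which Lemma~\ref{Lem:Far}(1) applies. If $i,j\ge2$, it gives $i+j+8/3\ge u^2/6$, and hence
\begin{equation}\label{Eq:ij}
ij\ge2(i+j)-4\ge(u^2-28)/3.
\end{equation}
If $i=1$ or $j=1$, and $u\ge\sqrt7$, it gives $ij\ge(u^2-2\sqrt7\,u+3)/3$.

Both bounds are at least $d/3-2\sqrt d$ when $d>36$, and there is nothing to prove when $d\le36$. With Lemma~\ref{Lem:Degrees}, this proves the last assertion.

Now let $u=6q+4\ge34$. The Bertini involution associated to the first eight points acts on the affine space as the symmetry about $[e_9]$. Put $\nu=e_0-3e_9$, so that $[e_0]-[e_9]=\nu/3$ and $\|\nu\|^2=8$. Following this symmetry by the translation by $-q\nu$ gives an involution $w\in W_9$. The class $M=we_0$ satisfies $M-L\equiv-\frac u2\nu$ modulo $f$. Its type is therefore
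$$\Big(u^2+1;\ m,m,m,m,m,m,m,m,\ m-\frac{3u}2\Big),\qquad m=\frac{2u^2+u}6.$$
If $L\cdot C=1$, then $C$ is a line through two points, so $M\cdot C\ge d-2m=\gamma(d)$. The case $M\cdot C=1$ is symmetric, because $w$ exchanges $L$ and $M$. In the remaining case, \eqref{Eq:ij} gives $ij\ge\gamma(d)$, since $u\ge31$. Hence the gap equals $\gamma(d)$.
\end{proof}

\subsection{Degenerations to a Halphen map}
From now on, all implied constants are absolute, and $D=n/d$. We show that a family of moderate degree which tends to a Halphen map must contain a deformation of the surface $X$.

\begin{proposition}\label{Prop:Rigid}
There is $\varepsilon>0$ with the following property. Let $\varphi$ be a Halphen map of sufficiently large degree $d$, and suppose that $\varphi\in\cB n$ with $d\le n\le\varepsilon d^2$. Then there are classes $P,Q\in\Pic X$ and integers $\lambda_j,\mu_j\ge0$ such that the following hold, with $\alpha=f\cdot P$ and $\beta=f\cdot Q$:
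\begin{enumerate}[$(1)$]
\item $P-L$ and $Q-M$ are effective, and $\alpha+\beta=O(D)$;
\item $\sum\lambda_j=\alpha-3$, $\ \sum\lambda_j^2=P^2-1$, $\ \sum\mu_j=\beta-3$, $\ \sum\mu_j^2=Q^2-1$;
\item $n=P\cdot Q-\sum\lambda_j\mu_j$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $\Phi$ as in \S\ref{Sub:Fam}, with base-points defined over $K$, and let $Y$ be their blow-up. By the choice of $T$, these points satisfy the countably many open conditions needed to use plane bases on $Y$. Let $\pi_1$ and $\pi_2=\Phi\pi_1$ be the two morphisms $Y\to\p^2_K$. Their classes $L',M'$ satisfy $L'\cdot M'=n$.

Since $\Phi$ specialises to a birational map, the special fibres of the two copies of $\p^2_R$ define the same valuation $v$ of $K(Y)$. We have $v(t)=1$, and $\eta_1,\eta_2$ identify the residue field of $v$ with $\k(X)$. As $D\le\varepsilon d$, we can choose $\varepsilon$ so that each quantity $O(D)$ below is as small a fraction of $d$ as we wish.

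\smallskip
\emph{Step 1: a curve of genus one and small degree.}
Put $B=L'+M'$, so that $B^2=2n+2$ and $-K_Y\cdot B=6$. Choose a plane basis of $Y$ in which $B=be_0-\sum b_ie_i$ is in standard form.

Consider the pencil $|e_0-e_1|$. Saturating over $R$ the pencil of forms that defines it in the first plane, we can represent it by a function $h$ with $v(h)=0$ and with non-constant residue $\bar h\in\k(X)$. In the two planes, $h$ is a quotient of primitive forms of degrees $L'\cdot(e_0-e_1)$ and $M'\cdot(e_0-e_1)$ respectively. These numbers bound $\deg_1$ and $\deg_2$ of a moving component of a fibre of $\bar h$. By Lemma~\ref{Lem:Far}(2),
$$b-b_1\ge d/20.$$

Put $x=b_1-b_3$, $y=b_2-b_3$ and $z=b-b_1-b_2-b_3$, so that $x\ge y\ge0$ and $z\ge0$. Expanding $B^2+b_3K_Y\cdot B$ gives
$$2n+2-6b_3=b_3(2x+2y+3z)+\big((x+y+z)^2-x^2-y^2\big)+\sum_{i\ge4}b_i(b_3-b_i).$$
All terms on the right are non-negative, and the middle one is at least $(y+z)^2$. Since $b-b_1=2b_3+y+z$, we get $b_3\ge d/50$ for small $\varepsilon$. The same identity then gives
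$$x+y+z=O(D),\qquad\sum_{i\ge4}\min\{b_i,b_3-b_i\}=O(D).$$
If $r$ is the number of indices $i\geq1$ with $b_i>b_3/2$, then $6=3b-\sum b_i=(9-r)b_3+O(D)$. So $r=9$, and the class $f'=3e_0-e_1-\dots-e_9$ satisfies $f'\cdot B=O(D)$.

Let $Y\to X'$ be the contraction of the $e_j$ with $j\ge10$. The surface $X'$ has a smooth anticanonical curve $Z'$, whose images in the two planes have degree $O(D)$. Write
$$L'=P-\sum_{j\ge10}\lambda_je_j,\qquad M'=Q-\sum_{j\ge10}\mu_je_j,\qquad P,Q\in\Pic X'.$$
With $\alpha=f'\cdot P$ and $\beta=f'\cdot Q$, we have $\alpha+\beta=O(D)$, and (2) and (3) hold. It remains to specialise $X'$ to $X$ and to prove the effectivity in (1).

\smallskip
\emph{Step 2: the limit of a $2$-form.}
Let $\Omega$ be a rational $2$-form on $X'$ with divisor $-Z'$. Multiply it by a power of $t$ so that it generates the module of $2$-forms of the valuation ring of $v$ over $R$. Its reduction $\Omega_0$ is a non-zero rational $2$-form on $X$.

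In the $i$-th plane, the polar divisor of $\Omega$ is $\pi_i(Z')$. The polar divisor of $\Omega_0$ in that plane is therefore bounded by the specialisation of $\pi_i(Z')$, which has degree $O(D)$. By Lemma~\ref{Lem:Far}(2), the only possible pole of $\Omega_0$ on $X$ is $Z$. For large $m$, the divisor $\operatorname{div}\Omega_0+mZ$ is effective and orthogonal to $f$, so it is a multiple of $Z$. Hence
$$\operatorname{div}_X\Omega_0=-Z.$$

In particular, the specialisation of $\pi_1(Z')$ contains the non-rational curve $\eta_1(Z)$. If $Z'$ had potentially multiplicative reduction, all the components of any of its specialisations would be rational. So, after a base change, $Z'$ has good reduction.

Extend the line bundle $e_0|_{Z'}$ to the smooth model of $Z'$, and use it to embed that model as a cubic in $\p^2_R$. Blow up the nine marked sections successively, on the strict transforms of this cubic. We obtain a smooth projective model $\mathcal X$ of $X'$ over $R$, with a smooth relative anticanonical divisor $\mathcal Z$. Let $X_0$ and $Z_0$ be their special fibres.

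\smallskip
\emph{Step 3: $v$ is the valuation of $X_0$.}
(The argument is in the spirit of the weight functions of \cite{MN}.) Suppose not. A divisorial valuation is reached by blowing up its centre finitely many times \cite[Lemma 2.45]{KM}. At each stage we restrict to a neighbourhood of the generic point of the centre.

On $\mathcal X$, the divisors of $t$ and of $\Omega\wedge dt$ are supported on the simple normal crossings divisor $X_0+\mathcal Z$. The blow-ups preserve this property, with the total transform in place of $X_0+\mathcal Z$. The last exceptional divisor $S$ has function field $\k(X)$. It is either a plane, or an open subset of a ruled surface over a curve, which must be rational.

Since $v(t)=1$, the form $\Omega_0$ is, up to sign, the residue of $\Omega\wedge dt/t$ along $S$. Its poles thus lie on the intersections of $S$ with the other components, or on the fibres that were removed. These curves are lines in the first case, and sections or fibres in the second, so they are all rational. But the non-rational curve $Z$ appears on every smooth projective model of $\k(X)$, and is a pole of $\Omega_0$. This is a contradiction.

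We thus obtain a birational map $\theta\colon X\dashrightarrow X_0$, and $\operatorname{div}_{X_0}\Omega_0=-Z_0$.

\smallskip
\emph{Step 4: $\theta$ is an isomorphism.}
Specialise $P$ and $Q$ to $X_0$. The net defining $\pi_1$ specialises to a net in $|P|$ whose moving part $N_1$ defines $\eta_1\theta^{-1}$. So $P-N_1$ is effective. As $Z_0$ is nef, $Z_0\cdot N_1\le\alpha$. In the same way we get $N_2$, with $Q-N_2$ effective and $Z_0\cdot N_2\le\beta$.

Suppose that $\theta$ contracts a curve $\Gamma$, necessarily different from $Z$. Its image lies on $Z_0$, since otherwise $\Omega_0$ would vanish along $\Gamma$. On a common resolution of $\theta,\eta_1,\eta_2$, the curve $\Gamma$ is then a component of the total transform of $Z_0$. The pull-backs of lines are nef, so the projection formula gives
$$\deg_1\Gamma+\deg_2\Gamma\le Z_0\cdot(N_1+N_2)=O(D).$$
This contradicts Lemma~\ref{Lem:Far}(2).

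Hence $\theta^{-1}$ is a morphism. Both surfaces have Picard rank $10$, so it is an isomorphism. It identifies $N_1$ with $L$, $N_2$ with $M$, and $Z_0$ with $Z$, which proves (1).
\end{proof}

\begin{corollary}\label{Coro:Near}
In Proposition~$\ref{Prop:Rigid}$, with $\varepsilon$ small enough and $\varphi$ of level $a$, we have
$$\big\|[P]-[L]\big\|\le\sqrt\alpha,\qquad\big\|[Q]-[M]\big\|\le\sqrt\beta,\qquad a^2\,\frac nd=\alpha\beta+O\Big(\frac{n^{3/2}}{d^2}\Big).$$
\end{corollary}
\begin{proof}
The effective divisor $F=P-L$ has $f\cdot F=\alpha-a$. Its components other than $Z$ meet $f$ positively and have self-intersection at least $-1$. So $F^2\ge-(\alpha-a)^2$.

By (2), we have $1\le P^2\le\alpha^2$. Hence $2L\cdot P=P^2+L^2-F^2\le2\alpha^2$, and \eqref{Eq:Dist} gives the first inequality. The second is proved in the same way.

Since $\sum\lambda_j\mu_j\le\alpha\beta$, assertion (3) and \eqref{Eq:Dist} give
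$$n=\frac{\alpha\beta}2\big\|[P]-[Q]\big\|^2+O(\alpha\beta)=\alpha\beta\Big(\frac d{a^2}+O\big(\sqrt{dD}\big)\Big).$$
For small $\varepsilon$ this forces $\alpha\beta=O(D)$. The error term is then $O(D^{3/2}\sqrt d)$, and we divide by $d$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{Thm3}$]
Assertion (1) is Proposition~\ref{Prop:Large}.

(2) Let $c_0$ be a large constant. If $d\le c_0n^{3/4}$, then $j=\lfloor n/d\rfloor$ satisfies
$$0\le n/j-d\le2d^2/n\le2c_0^2\sqrt n.$$
Otherwise $d$ is large and $n\le\varepsilon d^2$. By Lemma~\ref{Lem:Degrees}, we can apply Corollary~\ref{Coro:Near} at both levels. So $9n/d$ and $16n/d$ are each within $O(n^{3/2}/d^2)$ of an integer. As $4\cdot16-7\cdot9=1$, there is an integer $j$ with
\begin{equation}\label{Eq:j}
n/d=j+O(n^{3/2}/d^2).
\end{equation}
The error is at most $1/2$ if $c_0$ is large, so $j\ge n/(2d)$. Multiplying by $d/j$ gives $|d-n/j|=O(\sqrt n)$.

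(3) The inclusion holds for $n=2d$ by (1). Suppose that it holds for some $n$ with $d<n<2d$, where $d$ is large. Then \eqref{Eq:j} holds with $j\in\{1,2\}$. For every Halphen map of level $3$ and degree $d$, Corollary~\ref{Coro:Near} gives $\alpha\beta=9j$, with $\alpha,\beta\ge3$.

If $\alpha=3$, then all $\lambda_i$ vanish, $P^2=1$, and $P-L$ is a multiple of $f$. This forces $P=L$. Likewise $\beta=3$ forces $Q=M$. So $j=1$ would give $n=d$. Hence $j=2$ and $\{\alpha,\beta\}=\{3,6\}$.

Suppose that $(\alpha,\beta)=(3,6)$, and write $Q=2M+z$ with $z\in f^\perp$. By Corollary~\ref{Coro:Near}, $\|z\|=O(1)$. Since $\sum\mu_i=3$, we have $4\le Q^2\le10$, and therefore $M\cdot z=O(1)$.

If $z=mf$, then $Q^2=4+12m$, so $m=0$ and $n=L\cdot Q=2d$, which is excluded. Thus $z\ne0$ in $E_8$. With $x=M-L$, we have
$$n-2d=L\cdot z=\langle x,z\rangle+O(1).$$
The case $(\alpha,\beta)=(6,3)$ gives a relation of the same form, by symmetry.

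So $x$ lies on one of the affine hyperplanes $\langle x,z\rangle=m$, where $z\in E_8$, $0<\|z\|=O(1)$, and $m$ is an integer with $m=n-2d+O(1)$. These hyperplanes are bounded in number, and they form a $W(E_8)$-invariant family. By Lemma~\ref{Lem:Degrees}, they cover all the vectors of $E_8$ with $\|x\|^2=2(d-1)$. There are at least $240(d-1)^3$ such vectors.

On the other hand, on one hyperplane we can fix five suitable coordinates in $O(d^{5/2})$ ways, after which $x$ lies on a circle of radius $O(\sqrt d)$. A circle of radius $\varrho\ge1$ contains $O(\varrho^{2/3})$ lattice points. Indeed, a triangle formed by three of them has area bounded below, so one of its sides is at least a constant times $\varrho^{1/3}$. The hyperplanes thus contain only $O(d^{17/6})$ of our vectors, a contradiction for large $d$.
\end{proof}

\end{document}
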